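\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ot}{\tilde O}

\title{Additive 2-Spanners and Stretch-2 Distance Oracles\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an unweighted, undirected graph with $n$ nodes and $m$ edges. An additive
$2$-spanner is a subgraph in which no distance grows by more than $2$. We show that there is
an absolute constant $c>0$ such that, for every fixed $\eta\in(0,1]$ and $m\le n^{2-\eta}$, an
additive $2$-spanner of the optimal size $O(n^{3/2})$ can be found in $O(n^{2-c\eta})$ time
with high probability. The running time is thus truly subquadratic whenever the input size is.
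The previous bound was $O(n^2)$, due to Knudsen [ICALP 2017].

A $(2,1)$-distance oracle reports, for two nodes at distance $d$, a number between $d$ and
$2d+1$. Using the spanner, we build such an oracle with size $O(n^{5/3})$ and constant query
time in $O(n^{2-c\eta})$ time. These are the guarantees of P\v{a}tra\c{s}cu and Roditty
[FOCS 2010], which Knudsen obtained in $O(n^2)$ time. For dense graphs, the best stretch
previously reached in subquadratic time was $(2,3)$, by Chechik and Zhang [SODA 2022].
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an unweighted, undirected graph with $n$ nodes and $m$ edges. An
\emph{additive $k$-spanner}, or $k$-spanner for short, is a subgraph $H$ with
\[
  d_H(u,v)\le d_G(u,v)+k\qquad\text{for all }u,v\in V.
\]
The first interesting case is $k=2$, since a $1$-spanner of a bipartite graph must keep every edge.

The size of $2$-spanners is well understood. Aingworth et al.~\cite{ACIM} constructed them with
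$\Ot(n^{3/2})$ edges, Elkin and Peleg~\cite{EP} removed the logarithms, and dense graphs of girth
$6$ show that $\Omega(n^{3/2})$ edges can be necessary. As for the running time, Dor, Halperin
and Zwick~\cite{DHZ} reached $\Ot(n^2)$, and Knudsen~\cite{Knu} obtained the optimal size in
$O(n^2)$ time.

The quadratic bound has a simple cause. For each degree $t$, these algorithms search from about
$n/t$ nodes in a subgraph with about $nt$ edges. This costs $n^2$ already when $m$ is close to
$n^{3/2}$. Dense matrix multiplication does not remove the cost, as it needs $n^2$ time to write
down the adjacency matrix. The same searches are the bottleneck in the distance oracles of
Sommer~\cite{Som} and Knudsen~\cite{Knu}. One would like to know whether quadratic time is needed
when the graph has far fewer than $n^2$ edges.

We prove that it is not. If $m\le n^{2-\eta}$, then a $2$-spanner with $O(n^{3/2})$ edges can be
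constructed in $O(n^{2-c\eta})$ time, where $c>0$ is an absolute constant. Table~\ref{tab:spanners}
compares this with earlier work. Unlike Knudsen's algorithm, ours is Monte Carlo and uses fast
matrix multiplication. The proof gives $c=10^{-7}$, with parameters chosen for ease of checking.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
Number of Edges & Running Time & Comment & Reference\\ \hline
$O(n^{3/2})$ & $O(n^{5/2})$ & Deterministic & \cite{EP}\\
$\Ot(n^{3/2})$ & $\Ot(n^2)$ & Deterministic & \cite{DHZ}\\
$O(n^{3/2})$ & $O(n^2)$ & Deterministic & \cite{Knu}\\
$O(n^{3/2})$ & $O(n^{2-c\eta})$ & Monte Carlo & Theorem~\ref{thm:spanner}
\end{tabular}
\caption{Constructions of $2$-spanners for graphs with $m\le n^{2-\eta}$ edges.}
\label{tab:spanners}
\end{table}

\subparagraph{Related work}
Larger errors allow sparser spanners. There are $4$-spanners with $\Ot(n^{7/5})$ edges~\cite{Che}
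and $6$-spanners with $O(n^{4/3})$ edges~\cite{BKMP}, and the exponent $4/3$ cannot be lowered for
any constant error~\cite{AB}. Near-quadratic and quadratic constructions with this exponent are
given in~\cite{Woo,Knu}. Saha, Xu and Ye~\cite{SXY} compute distances from many sources in
essentially the time of one dense rectangular matrix product, which is at least $n^2$.

We build on two recent algebraic results. Alman and Vassilevska Williams~\cite{AV} showed that a
sparse set of entries of a thin matrix product can be computed polynomially faster than the whole
product. Uzna\'nski~\cite{Uzn}, extending the bound $\omega\le 9/4$ of~\cite{OAI}, showed that the
dual exponent of matrix multiplication is at least $1/2$. Thin products beyond the dual exponent
are studied in~\cite{BDE}. We include a proof of the product bound that we need, but its method
is that of~\cite{AV} and we claim no novelty for it.

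\subparagraph{Techniques}
A thin product can test, for every edge at once, whether the tentative distances from a batch of
sources obey the triangle inequality. The difficulty is that we can afford only a few such tests,
while a breadth first search may have very many layers. Alternating the tests with searches over
the low-degree edges does not solve this by itself. Dividing the degree threshold by $\lambda$
makes each search $\lambda$ times cheaper, but it allows $\lambda$ times as many alternations.

We therefore let each source keep \emph{all} edges that fail a test, as in Clarkson's algorithm for
linear programming~\cite{Cla}. Sampling ensures that there are few of them. No edge fails twice, so
a path with $h$ high-degree edges has error $O(h/j)$ after $j$ rounds. (A related averaging argument
is used for streaming shortest paths in~\cite{AHS}.) Consequently each tentative distance changes
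in only $O(\sqrt h)$ rounds, although $\Theta(h)$ rounds are performed, and this square root gives
the saving. Paths with more than $h$ high-degree edges have large neighbourhoods and are handled
by sampled nodes, as in~\cite{Woo,Che}.

\subparagraph{Approximate Distance Oracles and Almost Shortest Paths}
An $(\alpha,\beta)$-distance oracle answers a query about two nodes at distance $d$ with a number
in $[d,\alpha d+\beta]$. Thorup and Zwick~\cite{TZ} gave a $(3,0)$-oracle of size $O(n^{3/2})$, and
P\v{a}tra\c{s}cu and Roditty~\cite{PR} gave a $(2,1)$-oracle of size $O(n^{5/3})$. Sommer~\cite{Som}
built a $(2,1)$-oracle of size $\Ot(n^{5/3})$ in $\Ot(n^2)$ time, and Knudsen~\cite{Knu} removed the
logarithms from both bounds.

Later constructions went below $n^2$ in two ways. Akav and Roditty~\cite{AR} and Chechik and
Zhang~\cite{CZ} weakened the stretch to $(2+\varepsilon,5)$ and $(2,3)$, respectively. Dory et
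al.~\cite{DFK} kept the stretch and used more space, with a running time that is subquadratic for
$m$ polynomially below $n^{3/2}$. Theorem~\ref{thm:oracle} keeps the stretch, size and query time
of~\cite{PR} and is subquadratic at every subquadratic density; see Table~\ref{tab:oracles}. In
particular, $(2,1)$-approximate distances for any $q$ pairs can be found in $O(n^{2-c\eta}+q)$ time.
We do not obtain a bound of the form $\Ot(m+n^{2-c})$, which~\cite{CZ} has for stretch $(2,3)$.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
Stretch & Size & Construction Time & Reference\\ \hline
$(2,1)$ & $O(n^{5/3})$ & $O(mn^{2/3})$ & \cite{PR}\\
$(2,1)$ & $O(n^{5/3})$ & $O(n^2)$ & \cite{Knu}\\
$(2,3)$ & $\Ot(n^{5/3})$ & $\Ot(m+n^{1.987})$ & \cite{CZ}\\
$(2,1)$ & $\Ot(nm^{2/3})$ & $\Ot(nm^{2/3})$ & \cite{DFK}\\
$(2,1)$ & $O(n^{5/3})$ & $O(n^{2-c\eta})$ & Theorem~\ref{thm:oracle}
\end{tabular}
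\caption{Oracles with constant query time for graphs with $m\le n^{2-\eta}$ edges.}
\label{tab:oracles}
\end{table}

\subparagraph{Preliminaries}
We write $d_F(u,v)$ for the distance in a graph $F$, and all subgraphs have node set $V$. We use a
word RAM with $\Theta(\log n)$-bit words, and $\Ot$ hides factors polylogarithmic in $n$. Outside the
statements of the two theorems we fix
\[
  0<\eta\le 1/3,\qquad m\le n^{2-\eta},\qquad s=n^{\eta/10^6},
\]
and assume that $n$ is large in terms of $\eta$. Both constructions will take $\Ot(n^2/s^{1/3})$ time.
Applying this with $\eta/3$ in place of $\eta$ gives $O(n^{2-\eta/10^7})$ for every $\eta\in(0,1]$.

Let $\omega(1,\kappa,1)$ be the exponent of multiplying an $N\times N^\kappa$ matrix by an
$N^\kappa\times N$ matrix. We use the following bound, proved in characteristic zero in~\cite{Uzn}
and over every field in~\cite{ABZ}:
\begin{equation}\label{eq:omega}
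  \omega(1,\kappa,1)\le 1+\kappa+\frac1{4\kappa}\qquad\text{for }\kappa\ge 1/2.
\end{equation}
Any larger exponent is attained by recursing on a fixed rational bilinear algorithm. After clearing
denominators, this uses $O(\log n)$-bit numbers when the input does.

\subparagraph{Overview}
Section~\ref{sec:clustering} describes the clustering and Section~\ref{sec:product} the matrix product.
Section~\ref{sec:search} contains the main tool, a subquadratic search from many sources. The spanner
is constructed in Section~\ref{sec:spanner} and the oracle in Section~\ref{sec:oracle}.

\section{Clustering}\label{sec:clustering}

We use Knudsen's greedy clustering~\cite{Knu}, arranged in phases so that many centers search the same
graph. Let $t_0\le n$ be a power of two. Initially every node is \emph{unclustered}. There is one phase
for each power of two $t\in[t_0,n]$, in decreasing order. In phase $t$ we visit every node $x$ once. If
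the closed neighbourhood of $x$ contains at least $t$ unclustered nodes, they all become clustered,
with $x$ as their \emph{center}.

\begin{definition}
The \emph{$t_0$-clustering} of $G$ consists of the following objects. The set $S_t$ contains the centers
chosen in phase $t$. The graph $F_t$ contains the edges that have an unclustered endpoint when phase
$t$ begins. The graph $F_0$ contains the edges that have an unclustered endpoint after the last phase.
\end{definition}

The graph of the first phase is $G$, and $F_t\subseteq F_{t'}$ for $t\le t'$. A node clustered in phase
$t$ is at distance at most $1$ from its center in $F_t$.

\begin{lemma}\label{lem:cluster}
The $t_0$-clustering can be computed in $\Ot(m+n)$ time. It satisfies $|S_t|\le n/t$ and
$|E(F_t)|\le 2nt$ for each phase $t$, and $|E(F_0)|\le nt_0$.
\end{lemma}
\begin{proof}
A phase reads each adjacency list a constant number of times. Each center in $S_t$ clusters at least
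$t$ new nodes. After phase $t$ every node has fewer than $t$ unclustered neighbours, so at most $nt$
edges have an unclustered endpoint. This bounds the size of all the graphs except the first, for which
$2t>n$.
\end{proof}

\section{Selected Entries of a Matrix Product}\label{sec:product}

We need inner dimensions up to $\sqrt n$. To reach them we apply the scheme of Alman and Vassilevska
Williams~\cite{AV} to blocks, and multiply some of the blocks using~\eqref{eq:omega}. The scheme saves
an amount linear in a small parameter $\delta$ in the exponent, whereas the loss in~\eqref{eq:omega} is
quadratic in $\delta$.

\begin{lemma}\label{lem:product}
Fix $0<\delta\le10^{-5}$ and let $n^{15\delta}\le d\le\sqrt n$. Let $X$ and $Z$ be $n\times d$ and
$d\times n$ matrices of $O(\log n)$-bit integers. Any given set $W$ of entries of $XZ$ can be computed in
$\Ot\bigl((n^2+|W|d)\,n^{-3\delta/4}\bigr)$ time.
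\end{lemma}
\begin{proof}
We start from Sch\"onhage's identity~\cite{Sch}. Take left variables $x_1,x_2,x_3$ and $a_{ij}$, and right
variables $y_1,y_2,y_3$ and $b_{ij}$, where $i,j\in\{1,2\}$. Extend $a$ and $b$ to $3\times3$ arrays by
setting $a_{i3}=b_{3j}=0$ and requiring $\sum_i a_{ij}=0$ and $\sum_j b_{ij}=0$. The ten products
\[
  P_{ij}=(x_i+a_{ij})(y_j+b_{ij})\quad(1\le i,j\le3),\qquad P_*=-(x_1+x_2+x_3)(y_1+y_2+y_3)
\]
add up to $\sum_{i,j\le2}a_{ij}b_{ij}$.

Let $t=\lfloor\delta\log_2n\rfloor$, $q=4t$ and $L=19q$, and take the $L$th tensor power. Its left and
right variables are words of length $L$ in the seven left and seven right variables. It has a product
$P_\tau$ for every word $\tau$ of length $L$ in the ten symbols $ij$ and $*$. Set a variable to zero unless
exactly $q$ of its letters are of type $a$ or $b$.

Fix a set $J$ of $q$ positions and a symbol $i_\ell j_\ell$ for each position $\ell\notin J$, and add the
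$10^q$ products $P_\tau$ that have these symbols outside $J$. In each monomial of the sum, the left word
has an $a$ and the right word has the matching $b$ at every position of $J$. In a monomial that was not
set to zero, the other positions must therefore carry $x_{i_\ell}$ and $y_{j_\ell}$. So the sum is an inner
product of length $D=4^q$. In this way we obtain, for each $J$, a product of a $3^{L-q}\times D$ matrix and
a $D\times3^{L-q}$ matrix, and different sets $J$ use disjoint variables. Let
$K=\lfloor\binom Lq^{1/2}\rfloor$ and $N=3^{L-q}K$. Using $K^2$ of these matrix products we multiply an
$N\times D$ matrix by a $D\times N$ matrix, and each output is a sum of $10^q$ products $P_\tau$.

Call $P_\tau$ \emph{shared} if $\tau$ has at most $q-t$ stars, and \emph{private} otherwise. There are
$M_j=\binom Lj9^{L-j}$ words with $j$ stars, and $M_{j-1}/M_j=9j/(L-j+1)\le1/2$ for $j\le q$. Since
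$M_q\le4N^2$, at most $8N^2/2^t$ products are shared. The number of private products in one output is
\[
  \sum_{i<t}\binom qi9^i\le27^t(1+1/3)^q=D/3^t.
\]
We also have $N\le10^{L/2}\le n^{127\delta}$, $D\le n^{8\delta}$ and $10^q\le n^{14\delta}$.

Now split $X$ into $N\times D$ blocks and $Z$ into $D\times N$ blocks, with side lengths
$n'=\lceil n/N\rceil$ and $d'=\lceil d/D\rceil$. Padding at most doubles each dimension. The scheme is
bilinear, so it applies to blocks. Forming both factors of every $P_\tau$ directly takes
$\Ot(70^Lnd)=O(n^{1.51})$ time.

We compute the shared products in full. With $\xi=127\delta$ and $\kappa=1/(2-2\xi)$ we have
$d'\le(n')^\kappa$, and~\eqref{eq:omega} gives
\[
  \omega(1,\kappa,1)\le2+\frac{\xi^2}{2(1-\xi)}<2+\delta/4.
\]
Hence all shared products take $O\bigl(2^{-t}N^2(n')^{2+\delta/4}\bigr)=O(n^{2-3\delta/4})$ time. For each
entry in $W$ we then look up at most $10^q\le dn^{-\delta}$ entries of shared products, and evaluate at most
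$D/3^t$ entries of private products as inner products of length $d'$. This takes $\Ot(dn^{-\delta})$ time
per entry.
\end{proof}

\section{Searching from Many Sources}\label{sec:search}

Our substitute for breadth first search may overestimate a distance by $2$. Neither application can
absorb an extra error of $2$ everywhere, so we also describe when there is no error. The description
refers to a small set $Y$ of \emph{hubs}, from which exact distances are computed.

\begin{definition}
Let $F$ be a graph and $Y\subseteq V$. A pair $u,v$ in the same component of $F$ is \emph{easy} if
$d_F(u,v)\le8$, or if there is no $y\in Y$ with $d_F(u,y)+d_F(y,v)\le d_F(u,v)+2$.
\end{definition}

\begin{lemma}\label{lem:search}
Let $F\subseteq G$, $S\subseteq V$ and $\mu=\max\{n^{3/2},|E(F)|\}$. With high probability we can compute,
in $\Ot((n^2+\mu|S|)/s)$ time, a set $Y$ of $\Ot(\sqrt n/s)$ hubs, a subgraph $T\subseteq F$ with at most
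$n(|S|+|Y|)$ edges, and labels $f_x(v)$ for $x\in S\cup Y$ and $v\in V$ with the following properties.
\begin{enumerate}
\item[(i)] $d_T(x,v)\le f_x(v)\le d_F(x,v)+2$.
\item[(ii)] If $x\in Y$, then $f_x(v)=d_F(x,v)$.
\item[(iii)] If $x=v_0,v_1,\dots,v_\ell=v$, where $\ell\le5$ and every pair $v_{i-1},v_i$ is easy, then
$f_x(v)\le\sum_i d_F(v_{i-1},v_i)$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. Put $h=\lceil s^4\rceil\ge8$. An edge of $F$ is \emph{heavy}
if both endpoints have degree greater than $\mu/(ns^3)$ in $F$, and \emph{light} otherwise. There are at
most $\mu/s^3$ light edges. A function $f$ on $V$ \emph{violates} an edge $uv$ if $|f(u)-f(v)|\ge2$.

Each node joins $Y$ independently with probability $30n\ln n/(\mu s)$. The \emph{base graph} $B$ consists
of the light edges, a multiplicative $5$-spanner of $F$ with $O(n^{4/3})$ edges, and a sample containing
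each edge of $F$ independently with probability $s^{-3}$. The multiplicative spanner can be found in
expected linear time~\cite{BS}, and so in $\Ot(\mu)$ time with high probability.

\begin{lemma}\label{lem:sample}
With high probability $|Y|=\Ot(n^2/(\mu s))$, $|E(B)|=O(\mu/s^3)$, and the following hold.
\begin{enumerate}
\item[(a)] Every easy pair is joined by a shortest path of $F$ with at most $h$ heavy edges.
\item[(b)] Every $f\colon V\to\{0,\dots,2n\}$ that violates no edge of $B$ violates at most
$\nu=2ns^3\ln(2n+1)$ edges of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The size bounds follow from Chernoff's inequality. For (a), fix a shortest path for each connected pair
before sampling. A node is adjacent to at most three nodes of a shortest path. So if the path has more
than $h$ heavy edges, at least $h\mu/(3ns^3)\ge\mu s/(3n)$ nodes are adjacent to it. One of them is a hub,
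except with probability $n^{-10}$. The path also has more than $8$ edges, so the pair is then not easy.
Take a union bound over all pairs.

For (b), if $f$ violates more than $\nu$ edges, the sample misses all of them with probability at most
$e^{-\nu/s^3}=(2n+1)^{-2n}$. There are only $(2n+1)^n$ functions $f$.
\end{proof}

From now on we assume these events. The algorithm runs a breadth first search in $F$ from each hub. This
gives the labels in (ii) in $\Ot(n^2/s)$ time. For $x\in S\setminus Y$ it sets $f_x(x)=0$ and, for $v\ne x$,
\[
  f_x(v)=\min\Bigl\{2n,\ \min_{y\in Y}\bigl(d_F(x,y)+d_F(y,v)\bigr)\Bigr\}.
\]
This costs $\Ot(n^{3/2}/s)=\Ot(\mu/s)$ per source. Each source also has a set $E_x$ of edges, initially
empty. To \emph{relax} a violated edge is to lower its larger label to the smaller label plus one.

\begin{quote}
\textbf{Algorithm 1.} Perform $R=5h+1$ rounds, each consisting of two steps.
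\begin{enumerate}
\item For every $x\in S\setminus Y$, relax edges of $B\cup E_x$ until $f_x$ violates none of them.
\item For every $x\in S\setminus Y$, find all edges of $F$ violated by $f_x$ and add them to $E_x$.
\end{enumerate}
\end{quote}

Outside the component of $x$ the labels stay equal to $2n$, and at the end we replace them by $\infty$.
Inside the component they never fall below the true distances. They are less than $n$ after the first
round, because $B$ has the same components as $F$. Let $f_x^j$ denote the labels after round $j$.

\begin{lemma}\label{lem:progress}
Let $P$ be a walk in $F$ from $x\in S\setminus Y$ to $v$ that uses heavy edges $a$ times. Then
$f_x^j(v)\le|P|+4\lfloor a/j\rfloor$ for $1\le j\le R$.
\end{lemma}
\begin{proof}
A light edge is violated by none of $f^1_x,\dots,f^j_x$. A heavy edge is violated by at most one of them,
since it then joins $E_x$. So some $f^i_x$ with $i\le j$ violates at most $\lfloor a/j\rfloor$ steps of $P$.
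As $B$ contains a multiplicative $5$-spanner, $f^i_x$ changes by at most $5$ along such a step. It changes
by at most $1$ along any other step. Finally, $f^i_x(x)=0$ and $f^j_x\le f^i_x$.
\end{proof}

\begin{lemma}\label{lem:changes}
Each label $f_x(v)$ decreases in only $O(s^2)$ rounds, and its final value is at most $d_F(x,v)+2$.
\end{lemma}
\begin{proof}
We may assume that $v$ is in the component of $x$. If the pair $x,v$ is not easy, the initial label is at
most $d_F(x,v)+2$, so it decreases at most twice. If the pair is easy, apply Lemma~\ref{lem:progress} to the
path from Lemma~\ref{lem:sample}(a). After $j=\lceil s^2\rceil$ rounds the error is at most $4h/j=O(s^2)$,
which bounds the number of later decreases. After $R$ rounds the error is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $T$ contain the search trees of the hubs and, for each label that was ever lowered, the edge that
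lowered it last. We show $d_T(x,v)\le f_x(v)$ for finite labels by induction on the final label. A label
that was never lowered is $0$ or the length of a walk in the tree of a hub. If $f_x(v)$ was last lowered
along $uv$, then $f_x(v)\ge f_x(u)+1$ at the end, and the induction hypothesis applies to $u$. Together with
Lemma~\ref{lem:changes} this gives (i).

Property (iii) is immediate for hubs. For other sources, concatenate the paths given by
Lemma~\ref{lem:sample}(a). The resulting walk uses heavy edges at most $5h<R$ times, so
Lemma~\ref{lem:progress} gives (iii). It remains to implement the two steps.

Step 1 is Dijkstra's algorithm. In the first round all nodes start in the queue. In later rounds we relax
the edges just added to $E_x$, and put a node in the queue only when its label decreases. After the first
round, a node is thus scanned at most once per round, and only in rounds where its label decreases. By
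Lemma~\ref{lem:changes}, the edges of $B$ cost $\Ot(s^2\cdot\mu/s^3)=\Ot(\mu/s)$ per source over all rounds.
By Lemma~\ref{lem:sample}(b) we have $|E_x|\le R\nu$. So the remaining work per source is
$\Ot(R^2\nu)=\Ot(ns^{11})$, which is also $\Ot(\mu/s)$.

For step 2, let $\varphi(z)=z^4-z^2$. On integers it is zero for $|z|\le1$ and positive otherwise. Write
$\varphi(a-b)=\sum_{i=0}^4a^i\psi_i(b)$ with integer polynomials $\psi_i$. Divide the sources into batches of
size $k=\lceil n^2/(\mu s^8)\rceil$, the last possibly smaller. For a batch $Q$, the number
\[
  \sum_{x\in Q}\varphi\bigl(f_x(u)-f_x(v)\bigr)
\]
is entry $(u,v)$ of a product with inner dimension $5k$, and it is positive exactly when some source of $Q$
violates $uv$. We evaluate it for all edges of $F$ by Lemma~\ref{lem:product} with
$\delta=18\eta/10^6\le10^{-5}$. The lemma applies because $n^{3/2}\le\mu\le n^{2-\eta}$ gives
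$n^{15\delta}\le5k\le\sqrt n$. Since $\mu k=O(n^2)$, a batch takes $\Ot(n^2/s^{13})$ time. There are at most
$1+\mu|S|s^8/n^2$ batches, so together they take $\Ot((n^2+\mu|S|)/s^5)$ time.

For each positive entry we test the sources of the batch one by one. By Lemma~\ref{lem:sample}(b) there are
at most $\nu|S|$ positive entries in a round. These tests take
\[
  O(\nu|S|k)=\Ot\bigl(n^3|S|/(\mu s^5)\bigr)=\Ot(\mu|S|/s^5)
\]
time, as $n^3\le\mu^2$. Multiplying by $R=O(s^4)$ completes the proof.
\end{proof}

\section{Constructing $2$-Spanners}\label{sec:spanner}

Let $t_0$ be the power of two with $\sqrt n\le t_0<2\sqrt n$, and compute the $t_0$-clustering. For each phase
$t$, apply Lemma~\ref{lem:search} to $F_t$ and $S_t$, obtaining hubs $Y_t$ and a subgraph $T_t$. The output is
\[
  H=F_0\cup\bigcup_tT_t.
\]
Here $\mu\le2nt$ and $|S_t|\le n/t$, so the total time is $\Ot(n^2/s)$. We have $\sum_t|S_t|=O(\sqrt n)$ and
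$\sum_t|Y_t|=\Ot(\sqrt n/s)$. Hence $H$ has $O(n^{3/2})$ edges.

\begin{lemma}
The graph $H$ is a $2$-spanner of $G$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path in $G$ from $u$ to $v$, of length $d$. If no node of $P$ is ever clustered, then
$P\subseteq F_0$. Otherwise let $t$ be the first phase that clusters a node $z$ of $P$, and let $x\in S_t$ be
the center of $z$. Then $P\subseteq F_t$. We use the hubs and labels of this phase.

Suppose that one of the pairs $u,z$ and $z,v$ is not easy. By the triangle inequality, some $y\in Y_t$ has
$d_{F_t}(u,y)+d_{F_t}(y,v)\le d+2$. Properties (i) and (ii) give $d_{T_t}(u,v)\le d+2$.

Suppose instead that both pairs are easy. The pair $x,z$ is easy as well, since its distance is at most $1$.
By (i) and (iii),
\[
  d_{T_t}(u,v)\le f_x(u)+f_x(v)\le\bigl(1+d_G(z,u)\bigr)+\bigl(1+d_G(z,v)\bigr)=d+2.\qedhere
\]
\end{proof}

We have proved our first result.

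\begin{theorem}\label{thm:spanner}
Let $c=10^{-7}$ and fix $\eta\in(0,1]$. There is a randomized algorithm that, given an unweighted, undirected
graph with $n$ nodes and at most $n^{2-\eta}$ edges, runs in $O(n^{2-c\eta})$ time and with high probability
returns an additive $2$-spanner with $O(n^{3/2})$ edges.
\end{theorem}

\section{Distance Oracles}\label{sec:oracle}

Like the oracles of Sommer~\cite{Som} and Knudsen~\cite{Knu}, ours has two parts. Paths inside $F_0$ are served
by an oracle for sparse graphs, and the other paths by a constant number of portals per node. Knudsen continues
the clustering down to $n^{1/3}$. We can only afford to go slightly below $\sqrt n$, so we first need a faster
construction of the P\v{a}tra\c{s}cu--Roditty oracle for graphs with almost $n^{3/2}$ edges.

In the next two lemmas $F$ is a graph with at most $m_0$ edges, where $n\le m_0\le n^{3/2}$, and $d=d_F$. For
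$A\subseteq V$ let $r_A(v)$ be the distance from $v$ to $A$, let $p_A(v)$ be a nearest node of $A$ if one is
reachable, and let $C_A(w)=\{v:d(w,v)<r_A(v)\}$. The set $C_A(w)$ contains every shortest path from $w$ to
one of its members. So it can be found, with distances, by a search that scans only $w$ and its members.
The following is a variant of the center selection of Thorup and Zwick~\cite{TZr}.

\begin{lemma}\label{lem:centers}
For $1\le b\le n$ we can find, in expected time $\Ot(m_0b)$, a set $A$ of $O(n/b)$ nodes with
$\sum_w|C_A(w)|^2=O(nb^2)$, together with all sets $C_A(w)$ and the distances from $w$ to their members.
\end{lemma}
\begin{proof}
Start with $A=\emptyset$ and $W_0=V$, and let $b_i=2^{i/4}b$. We maintain $|W_i|\le n/2^i$. In stage $i$, add each
node of $W_i$ to $A$ with probability $q_i=\min\{1,2^i/b_i\}$. Compute $C_A(w)$ for $w\in W_i$, and let $W_{i+1}$
contain those $w\in W_i$ with $|C_A(w)|>4b_i$. Undo and repeat the stage unless at most $4n/b_i$ nodes were added
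and $|W_{i+1}|\le n/2^{i+1}$. Stop when $W_i$ is empty.

If $q_i=1$, the sets $C_A(w)$ for $w\in W_i$ are empty and the attempt succeeds. Otherwise, order $W_i$ by distance
from a node $v$. Every $w\in W_i$ with $v\in C_A(w)$ precedes the first sampled node, so the expected number of
such $w$ is at most $1/q_i$. An attempt therefore takes expected time $O(m_0/q_i)=O(m_0b)$, and
$\mathbb E|W_{i+1}|\le n/(4b_iq_i)=n/2^{i+2}$. The expected number of added nodes is at most $n/b_i$. By Markov's
inequality an attempt succeeds with probability at least $1/4$.

The sets $C_A(w)$ only shrink as $A$ grows, so we obtain their final values by filtering. We have
$|A|\le\sum_i4n/b_i=O(n/b)$ and $\sum_w|C_A(w)|^2\le\sum_i(n/2^i)(4b_i)^2=O(nb^2)$.
\end{proof}

The choice $b=n^{1/3}$ gives the size in~\cite{PR}, and $b=m_0^{1/3}$ gives the running time in~\cite{DFK}. We get
both by enumerating pairs for the larger parameter and recording them in the table of the smaller one.

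\begin{lemma}\label{lem:sparse}
A $(2,1)$-distance oracle for $F$ with size $O(n^{5/3})$ and constant query time can be built in expected time
$\Ot(nm_0^{2/3})$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:centers} with $b=n^{1/3}$ to get $A$, and with $b=m_0^{1/3}$ to get $A'$. Besides the nearest
nodes of $A$ and $A'$ and their distances, we store three tables.
\begin{enumerate}
\item The distances from each node of $A'$ to all nodes.
\item A static hash table~\cite{FKS} holding, for each pair $u,v$ that lies in a common set $C_A(w)$, the minimum of
$d(u,w)+d(w,v)$ over such $w$.
\item An array $M$ indexed by $A\times V$, initially $\infty$. For every $w$ and all $u,v\in C_{A'}(w)$ with
$r_A(u)<\infty$, we lower $M[p_A(u),v]$ to $r_A(u)+d(u,w)+d(w,v)$ if this is smaller.
\end{enumerate}
The size is $O(n^{5/3})$. The expected time is $\Ot(m_0^{4/3}+nm_0^{2/3}+n^{5/3})=\Ot(nm_0^{2/3})$.

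A query $u,v$ returns the smallest available value among the hash table entry, $r_{A'}(u)+d(p_{A'}(u),v)$,
$r_A(u)+M[p_A(u),v]$, and the same expressions with $u$ and $v$ exchanged. Each finite value is the length of a
walk from $u$ to $v$.

Let $d=d(u,v)<\infty$, and call the pair \emph{$A$-close} if $d\le r_A(u)+r_A(v)-2$. In that case both radii are
positive, since $r_A(u)=0$ implies $r_A(v)\le d$. So some $w$ on a shortest path has $u,v\in C_A(w)$. If the pair is
not $A$-close, one endpoint has $2r_A\le d+1$. The same statements hold for $A'$.

If the pair is $A$-close, the hash table gives $d$. If it is not $A'$-close, say $2r_{A'}(u)\le d+1$, the first table
gives at most $2r_{A'}(u)+d\le2d+1$. In the remaining case it is $A'$-close and, say, $2r_A(u)\le d+1$. Then
$M[p_A(u),v]\le r_A(u)+d$, and the third table gives at most $2d+1$.
\end{proof}

We now build the oracle for $G$. Let $t_0$ be the largest power of two not exceeding $\sqrt{n/s}$, and compute the
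$t_0$-clustering. The oracle stores the following.

\begin{itemize}
\item The oracle of Lemma~\ref{lem:sparse} for $F_0$, with $m_0=n^{3/2}/\sqrt s$. Restarting slow attempts, it is
built in $\Ot(n^2/s^{1/3})$ time with high probability.

\item For every phase $t$, the labels $f^t_x$ that Lemma~\ref{lem:search} gives for $F_t$ and $S_t$. Here $x$ ranges over
$Z_t=S_t\cup Y_t$, where $Y_t$ is the set of hubs. Since $\mu|S_t|=O(n^2\sqrt s)$, this takes $\Ot(n^2/\sqrt s)$ time.

\item The labels $g_x$ that Lemma~\ref{lem:search} gives for the $2$-spanner of Section~\ref{sec:spanner} and the
$O(\sqrt{ns})$ sources in $\bigcup_tZ_t$. This also takes $\Ot(n^2/\sqrt s)$ time, and by (i),
\begin{equation}\label{eq:g}
  d_G(x,v)\le g_x(v)\le d_G(x,v)+4.
\end{equation}

\item Two \emph{portals} for each node $u$. One breadth first search per phase finds the distance $r_t(u)$ from $u$ to
$Z_t$ in $F_t$ and a nearest node $p_t(u)\in Z_t$. Let $r(u)=\min_tr_t(u)$. For $j\in\{0,1\}$, portal $j$ of $u$ is the
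triple $(t,p_t(u),r_t(u))$ for the largest $t$ with $r_t(u)\le r(u)+j$. If $r(u)=\infty$, then $u$ has no portals.
\end{itemize}

The labels occupy $O(n^{3/2}\sqrt s)$ words, so the total size is $O(n^{5/3})$. On a query $u,v$, each portal $(t,x,\rho)$
of $u$ proposes the value
\[
  \rho+\min\{f^t_x(v),\,g_x(v)\},
\]
and each portal of $v$ proposes the symmetric value. We return the minimum of these at most four proposals and the
answer of the oracle for $F_0$. This takes constant time.

\begin{lemma}
If $d_G(u,v)=d$, the answer lies between $d$ and $2d+1$.
\end{lemma}
\begin{proof}
No stored distance is an underestimate, so the answer is at least $d$. Assume $d<\infty$ and let $P$ be a shortest
path from $u$ to $v$. If $P\subseteq F_0$, we are done by Lemma~\ref{lem:sparse}.

Otherwise consider the first phase at whose end some edge $zz'$ of $P$ has both endpoints clustered, with $z$ the
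endpoint nearer to $u$. Let $t_1$ and $t_2$ be the phases in which $z$ and $z'$ were clustered. Neither comes after
the phase considered, so $P$ lies in both $F_{t_1}$ and $F_{t_2}$. Therefore
\[
  r_{t_1}(u)+r_{t_2}(v)\le\bigl(d_G(u,z)+1\bigr)+\bigl(d_G(z',v)+1\bigr)=d+1.
\]
By symmetry assume $2r_{t_1}(u)\le d+1$.

If $2r(u)\le d-3$, then by~\eqref{eq:g} portal $0$ of $u$ proposes at most $2r(u)+d+4\le2d+1$. The same argument
applies to $v$. We may thus assume that
\begin{equation}\label{eq:radii}
  2r(u)\ge d-2\qquad\text{and}\qquad2r(v)\ge d-2.
\end{equation}
Then $j=r_{t_1}(u)-r(u)$ is $0$ or $1$. Let $(t,x,\rho)$ be portal $j$ of $u$. By its definition $t\ge t_1$ and
$\rho\le r_{t_1}(u)$. Hence $P\subseteq F_t$ and $2\rho\le d+1$. It suffices to show that $f^t_x(v)\le\rho+d$, which
we do using property (iii) in $F_t$.

Any pair $w,w'$ with $d_{F_t}(w,w')\le r_t(w)-3$ is easy. Indeed, a hub $y$ with
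$d_{F_t}(w,y)+d_{F_t}(y,w')\le d_{F_t}(w,w')+2$ would be at distance less than $r_t(w)$ from $w$, although
$Y_t\subseteq Z_t$.

Take a shortest path from $x$ to $u$ in $F_t$, and split it after $\min\{3,\rho\}$ edges. Since $\rho=r_t(u)$, both
parts join easy pairs. Next remove from $P$ its first $\max\{r(u)-3,0\}$ edges and then its last
$\max\{r(v)-3,0\}$ edges, stopping if no edges remain. The removed parts join easy pairs, because
$r(u)\le r_t(u)$ and $r(v)\le r_t(v)$. By~\eqref{eq:radii} we have $d\le r(u)+r(v)+2$, so the middle part has at
most $8$ edges and joins an easy pair too.

We have linked $x$ to $v$ by five easy pairs of total distance $\rho+d$. By (iii), the portal proposes at most
$2\rho+d\le2d+1$.
\end{proof}

This completes the proof of our second result.

\begin{theorem}\label{thm:oracle}
Let $c=10^{-7}$ and fix $\eta\in(0,1]$. Given an unweighted, undirected graph with $n$ nodes and at most
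$n^{2-\eta}$ edges, a randomized algorithm builds in $O(n^{2-c\eta})$ time a data structure of size $O(n^{5/3})$
with constant query time. With high probability, for all pairs of nodes simultaneously, the answer for a pair at
distance $d$ lies between $d$ and $2d+1$.
\end{theorem}

\end{document}
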